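\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\def\CC{{\mathbb{C}}}
\def\RR{{\mathbb{R}}}
\def\TT{{\mathbb{T}}}
\def\gg{{\mathfrak{g}}}
\def\ga{{\mathfrak{a}}}
\def\gp{{\mathfrak{p}}}
\def\ip#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Friedman--Russo problem]{A solution to the Friedman--Russo problem on facially symmetric spaces and preduals of JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20, 17C65; Secondary 46B04, 46L70, 46G20}
\keywords{Facially symmetric space; JB$^*$-triple; facial structure; transition probability}

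\begin{abstract} The predual of every JBW$^*$-triple is a neutral strongly facially symmetric space. We show that the converse is false: the predual of $H^\infty$ is a counterexample. In finite dimensions the converse is true without any further axiom. In arbitrary dimension, we prove that a complex Banach space is the predual of an atomic JBW$^*$-triple if and only if it is strongly facially symmetric, its unit ball is the closed convex hull of its exposed points, and the transition probabilities between these points are symmetric. Consequently, neutrality, the extreme ray property and the joint Peirce axiom can all be removed from the Friedman--Russo classification of atomic facially symmetric spaces.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Can the predual of a JBW$^*$-triple be recognized from the faces of its unit ball? To answer this question, Y. Friedman and B. Russo introduced in \cite{FR86a,FR89a} the class of \emph{neutral strongly facially symmetric spaces}. In these spaces each norm-exposed face of the unit ball determines an isometric reflection. They proved in \cite{FR89b} that the predual of every JBW$^*$-triple, and in particular of every von Neumann algebra, belongs to this class. We call the converse the \emph{Friedman--Russo problem}: is every complex neutral strongly facially symmetric Banach space the predual of a JBW$^*$-triple?\smallskip

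The positive answers known to us all require additional axioms, in the spirit of the Alfsen--Shultz characterization of the state spaces of Jordan algebras \cite{AS78}. Hilbert spaces and spin factors were characterized in \cite{FR92}. The main result of \cite{FR93} identifies an atomic neutral strongly facially symmetric space with an $\ell_1$-sum of preduals of Cartan factors under four more hypotheses. These are an exposure axiom, which makes every extreme point exposed, the symmetry of transition probabilities (STP), the extreme ray property (ERP), and the joint Peirce decomposition (JP). M. Neal and B. Russo \cite{NR04} used this theorem to characterize the duals of JB$^*$-triples, again under additional axioms. A related finite dimensional result for self-dual cones can be found in \cite{AIY}. Isometries between the unit spheres of facially symmetric spaces have recently been studied in \cite{KIA}.\smallskip

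Our construction resembles the method by which A.M. Peralta and R. Tanaka \cite{PT} extended isometries between the unit spheres of weakly compact JB$^*$-triples. By \cite{EFHP}, each maximal face of the unit ball of such a triple is the translate, by a minimal tripotent, of the unit ball of a Peirce-zero space. They attach a linear map to each of these faces, and they show that the local maps are pieces of a single operator. Here there is no triple product to begin with, but the dual ball still has faces of this form. We attach a quadratic map to each of them, and we glue these maps into a triple product by means of an identity principle.\smallskip

We first show that the Friedman--Russo problem has a negative answer. The separable space $L^1/H^1_0$ is neutral and strongly facially symmetric, it satisfies STP, ERP and JP, and its dual is not a JB$^*$-triple (Theorem \ref{t counterexample}). Our main positive result (Theorem \ref{t atomic}) says that a strongly facially symmetric space with STP is the predual of a JBW$^*$-triple as soon as its unit ball is the closed convex hull of its exposed points. This contains the classification theorem of \cite{FR93}, and neutrality, ERP and JP play no role in it. Finally, we prove that STP is automatic in finite dimensions, so that the problem has a positive answer there (Theorem \ref{t finite}).\smallskip

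The proof treats the set of exposed points as a symmetric submanifold. The idea of recovering a Jordan triple from the second fundamental form of such a submanifold is due, in Euclidean space, to D. Ferus \cite{Fe80} (see also \cite{NT76}). In our setting neither a smooth structure nor a positive inner product is given, and most of the work goes into deriving their local versions from the faces. Two questions that our results leave open are stated at the end.

\section{Facial symmetry and Jordan theory}

All Banach spaces are complex. We write $B_Z$ and $S(Z)$ for the closed unit ball and the unit sphere of $Z$, and $\TT$ for the unit circle. By an \emph{isometry} of $Z$ we mean a surjective complex linear isometry.

\subsection{Facially symmetric spaces}

The following definitions are taken from \cite{FR89a}. Elements $f,g\in Z$ are \emph{orthogonal}, written $f\diamond g$, if
$$\|f+g\|=\|f-g\|=\|f\|+\|g\|.$$
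For $F\subseteq Z$, the symbol $F^\diamond$ denotes the set of elements orthogonal to every member of $F$. A \emph{norm-exposed face} is a non-empty set of the form $F_x=\{f\in B_Z: x(f)=1\}$, where $x\in S(Z^*)$. Such a face $F$ is \emph{symmetric} if there is an isometry $S_F$ with $S_F^2=I$ whose fixed point space is the direct sum $\overline{\rm span}\,F\oplus F^\diamond$. In particular, $F^\diamond$ is then a closed subspace. We obtain projections $P_2(F)$, $P_1(F)$, $P_0(F)$, with sum $I$, onto $\overline{\rm span}\,F$, the $(-1)$-eigenspace of $S_F$, and $F^\diamond$, respectively.\smallskip

The space $Z$ is \emph{strongly facially symmetric} if every norm-exposed face $F$ is symmetric and $x\circ S_F=x$ whenever $F\subseteq F_x$. It is \emph{neutral} if $\|P_2(F)h\|=\|h\|$ always implies $P_2(F)h=h$.\smallskip

Let $Z$ be strongly facially symmetric, and put $U=Z^*$. An \emph{atom} is a point $f$ such that $\{f\}$ is a norm-exposed face, and $M$ denotes the set of all atoms. For $f\in M$ we write $S_f$ and $P_k(f)$ for the operators associated with $\{f\}$, and we set
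$$Z_k(f)=P_k(f)Z,\qquad U_k(f)=\{x\in U: x=x\circ P_k(f)\}.$$
The functional $v_f\in U$ is defined by $P_2(f)h=v_f(h)f$. Part $(b)$ of the next lemma is our substitute for the description of the maximal faces used in \cite{PT}.

\begin{lemma}\label{l faces} Let $f$ be an atom of a strongly facially symmetric space $Z$.
\begin{enumerate}[$(a)$]
\item $|v_f(h)|+\|P_0(f)h\|\leq\|h\|$ for all $h\in Z$.
\item $\{x\in B_U: x(f)=1\}=v_f+B_{U_0(f)}$, and $F_{v_f}=\{f\}$.
\item If $g\in M$ and $P_1(f)g=0$, then $g\in\TT f$ or $g\in Z_0(f)$.
\item $S_{Tf}=TS_fT^{-1}$ and $v_{Tf}=v_f\circ T^{-1}$ for every isometry $T$.
\end{enumerate}
\end{lemma}

\begin{proof} The projection $(I+S_f)/2$ is contractive, and its range is the $\ell_1$-sum of $\CC f$ and $Z_0(f)$. This gives $(a)$, $(c)$ and the inclusion $\supseteq$ in $(b)$. If $x\in B_U$ and $x(f)=1$, then $x\circ S_f=x$, and hence $x=v_f+x\circ P_0(f)$. Apply this to a functional $x$ exposing $f$. If $g\in F_{v_f}$, then $P_0(f)g=0$ by $(a)$, so $x(g)=1$ and $g=f$.

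If two involutive isometries $S,S'$ have the same fixed point space, then $SS'=I+N$ with $N^2=0$. Since $(SS')^n=I+nN$ is bounded, $S=S'$. This uniqueness implies $(d)$.
\end{proof}

\begin{lemma}\label{l no orthogonal} Let $Z$ be strongly facially symmetric. If $k\in Z$ is orthogonal to every element of a set $K\subseteq S(Z)$ with dense linear span, then $k=0$.
\end{lemma}

\begin{proof} Otherwise we may assume that $\|k\|=1$. Given $f\in K$, choose $y_\pm\in S(U)$ with $y_\pm(f)=1$ and $y_\pm(k)=\pm1$, and put $w=(y_+-y_-)/2$. Then $k\in F_w$. Every $g\in F_w$ satisfies $y_\pm(g)=\pm1$, so $f\in F_w^\diamond$.

Let $f_1,\ldots,f_n\in K$, with associated functionals $w_1,\ldots,w_n$. The face $F=\bigcap_jF_{w_j}$ is exposed by the mean of the $w_j$. It contains $k$, and the subspace $F^\diamond$ contains every $f_j$. Thus $k$ is orthogonal to the span of $K$. By continuity $k\diamond k$, which is impossible.
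\end{proof}

\subsection{JB$^*$-triples and complete vector fields}

We refer to \cite{Ka83,Up85} for the theory of JB$^*$-triples. We use W. Kaup's theorem that a Banach space is a JB$^*$-triple, in its given norm, if and only if the biholomorphic automorphisms of its open unit ball act transitively \cite{Ka83}. By \cite{KU76}, the orbit of $0$ consists of the points of the ball which are values at $0$ of complete holomorphic vector fields.

A JBW$^*$-triple is a JB$^*$-triple with a predual. It is \emph{atomic} if the predual is the closed span of the extreme points of its unit ball. The atomic JBW$^*$-triples are the $\ell_\infty$-sums of Cartan factors \cite{FR85,FR86b}.\smallskip

We also need the following invariance theorem \cite{Br70,Ma73}. If $p$ is a locally Lipschitz vector field on a Banach space, $K$ is a closed set, and $\dist(x+tp(x),K)=o(t)$ as $t\to0$ for each $x\in K$, then the integral curves of $p$ which meet $K$ lie in $K$.

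The next lemma is a variant of a result of L.A. Harris \cite{Ha71} on numerical ranges. Part $(a)$ will be our identity principle.

\begin{lemma}\label{l fields} Let $U$ be a Banach space. Call a continuous polynomial $p:U\to U$ \emph{tangent} if for each $x$ in a dense subset of $S(U)$ there is $\varphi\in S(U^*)$ with $\varphi(x)=1$ and $\re\varphi(p(x))=0$.
\begin{enumerate}[$(a)$]
\item A $2$-homogeneous tangent polynomial is zero.
\item If every $a\in U$ is the value at $0$ of a tangent polynomial, then $U$ is a JB$^*$-triple.
\end{enumerate}
\end{lemma}

\begin{proof} Let $p$ be tangent. By continuity, $\|x+tp(x)\|\geq1$ for all $x\in S(U)$ and $t\in\RR$. Put $r=\|x+tp(x)\|$ and $z=(x+tp(x))/r$. Since $\|z-x\|=O(t)$, we have
$$1\leq\|z-(t/r)p(z)\|=r^{-1}\|x+t(p(x)-p(z))\|\leq r^{-1}(1+O(t^2)).$$
Thus $r=1+O(t^2)$, and the sphere is invariant under the flow of $p$. An integral curve starting in the open ball can never reach the sphere. As $p$ is bounded and Lipschitz on the ball, it is complete there. Now $(b)$ follows from the results quoted above. In case $(a)$, the automorphisms in the flow fix $0$ and have derivative $I$ at $0$, so they are trivial by Cartan's uniqueness theorem.
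\end{proof}

\section{Solution to the Friedman--Russo problem}

We begin with the negative answer. Let $L^1=L^1(\TT)$, with normalized Lebesgue measure, and let $H^1_0$ be the space of Hardy class functions vanishing at the origin. The dual of $L^1/H^1_0$ is $H^\infty$, under the pairing $x([w])=\int xw$. We need two classical facts (see \cite[Chapters II and IV]{Ga81}). Each coset $[w]$ has a representative of minimal norm, and a function in $H^\infty$ which vanishes on a set of positive measure is zero.

\begin{theorem}\label{t counterexample} The space $Z=L^1/H^1_0$ is neutral and strongly facially symmetric, but it is not isometric to the predual of a JBW$^*$-triple.
\end{theorem}

\begin{proof} Let $F_x$ be a norm-exposed face. Take $[w]\in F_x$ with $\|w\|_1=1$. Then $xw=|w|$ almost everywhere, so $x$ is determined by $w$ on the set $\{w\neq0\}$, which has positive measure. Hence $x$ is the only norm-one functional taking the value $1$ at $[w]$. That is, $Z$ is smooth.

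If $f\diamond g$ and both elements were non-zero, the norming functionals of $f+g$ and $f-g$ would be two different norming functionals of $f$. Therefore $F_x^\diamond=\{0\}$.

The set $\Omega=\{|x|=1\}$ has positive measure. For each $\Delta\subseteq\Omega$ of positive measure, the class of $\overline{x}\chi_\Delta/|\Delta|$ belongs to $F_x$. A function in $H^\infty$ which annihilates $F_x$ therefore vanishes almost everywhere on $\Omega$, and so it is zero. This shows that $\overline{\rm span}\,F_x=Z$. Consequently $F_x$ is symmetric, with $S_{F_x}=P_2(F_x)=I$, and both strong symmetry and neutrality hold.

Suppose that $Z^*$ is a JBW$^*$-triple. By \cite{FR85}, a point of $S(Z)$ is normed by a tripotent $u$, and $F_u$ is the normal state space of the JBW$^*$-algebra $(Z^*)_2(u)$. Since $F_u$ spans a dense subspace, this algebra has dimension greater than one. It therefore contains a projection $e\neq0,u$. A normal state with value $1$ at $e$ is normed by both $e$ and $u$, which contradicts smoothness.
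\end{proof}

This space has no pair of orthogonal faces, and its unit ball has no extreme points \cite{An78}. Hence it satisfies JP, STP and ERP vacuously. These three axioms are thus not enough for a positive answer.\smallskip

We turn to spaces with enough atoms. Until Theorem \ref{t atomic}, $Z$ is a non-zero strongly facially symmetric Banach space satisfying the following two conditions:
\begin{enumerate}
\item[(A)] $B_Z$ is the closed convex hull of $M$;
\item[(STP)] $v_f(g)=\overline{v_g(f)}$ for all $f,g\in M$.
\end{enumerate}
The letter $C$ denotes an absolute constant, which may change from line to line.\smallskip

By (A), the norm of a bounded operator on $Z$ is its supremum over $M$. Moreover, each $k\in Z$ can be written as
\begin{equation}\label{eq series} k=\sum_n c_ng_n,\qquad g_n\in M,\qquad \sum_n|c_n|\leq2\|k\|.\end{equation}
Put $\pi(k)=\sum_n\overline{c_n}\,v_{g_n}$. By (STP), $\pi(k)(f)=\overline{v_f(k)}$ for every $f\in M$. Therefore $\pi:Z\to U$ is a well defined conjugate linear contraction, and $\ip hk:=\pi(k)(h)$ is a hermitian form satisfying
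$$|\ip hk|\leq\|h\|\,\|k\|,\qquad \ip hf=v_f(h)\quad(f\in M).$$
By Lemma \ref{l faces}$(d)$, the form is invariant under all isometries. It follows that $S_f$ and the projections $P_k(f)$ are self-adjoint with respect to it. We do not know at this stage that the form is positive, or even non-degenerate. For $f,g\in M$, Lemma \ref{l faces}$(a)$ gives
\begin{equation}\label{eq upper}
\|P_0(f)g\|\leq1-|\ip gf|\leq1-\re\ip gf=\tfrac12\ip{f-g}{f-g}\leq\tfrac12\|f-g\|^2 .
\end{equation}

The reverse estimate comes from iterating two reflections. The argument is a discrete form of the Landau--Kallman--Rota inequality \cite{KR70}.

\begin{lemma}\label{l Landau} Let $f,g\in M$, $R=S_gS_f$ and $\beta=\ip{Rf}{f}$. Then $\beta$ is real, and for every $n\geq1$ we have
\begin{equation}\label{eq Taylor}
\|R^nf-f-n(Rf-f)\|\leq2n(n-1)(1-\beta)\leq n^2\|Rf-f\|^2 .
\end{equation}
Furthermore,
\begin{equation}\label{eq lower} \|f-g\|^2\leq100\,(1-\re\ip fg).\end{equation}
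\end{lemma}

\begin{proof} We have $Rf=S_gf$, so $\beta$ is real. Since $R^{-1}f=S_fRf$, we get
$$Rf+R^{-1}f-2f=2(\beta-1)f+2P_0(f)Rf.$$
By \eqref{eq upper}, this element has norm at most $4(1-\beta)$. As $R$ is an isometry, all second differences of the sequence $(R^nf)$ have the same norm. Summing twice, and using \eqref{eq upper} again, we obtain \eqref{eq Taylor}.

Put $\delta=1-|\ip fg|$. Then
$$\beta=2|\ip fg|^2+2\ip{P_0(g)f}{f}-1\geq2(1-\delta)^2-2\delta-1\geq1-6\delta .$$
By \eqref{eq Taylor}, $\|Rf-f\|\leq2/n+12(n-1)\delta$ for every $n$. Take $n=\lceil\delta^{-1/2}\rceil$, or let $n\to\infty$ if $\delta=0$. We get $\|P_1(g)f\|=\frac12\|Rf-f\|\leq7\sqrt\delta$. We also have $\|P_0(g)f\|\leq\delta\leq\sqrt\delta$ and $|1-\ip fg|^2\leq2(1-\re\ip fg)$. Adding the three components of $f-g$ gives \eqref{eq lower}.
\end{proof}

The second statement of the next lemma is proved by an argument of J. Lindenstrauss \cite{Li63}.

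\begin{lemma}\label{l dense} The set $M$ is closed. The functionals $x\in U$ such that $x(f)=\|x\|$ for some $f\in M$ are dense in $U$.
\end{lemma}

\begin{proof} If $f\in\overline M$, then \eqref{eq lower} holds for every $g\in M$. By convexity and (A), it holds for every $g\in B_Z$. Hence $\pi(f)$ exposes $f$.

Given $x_1\in U$ and $\varepsilon>0$, put $\varepsilon_n=2^{-n}\varepsilon$. Choose inductively $f_n\in M$ with $\re x_n(f_n)\geq\|x_n\|-4^{-n}\varepsilon_n$, and set $x_{n+1}=x_n+\varepsilon_nv_{f_n}$. Then
$$\|x_n\|+\varepsilon_n-4^{-n}\varepsilon_n\leq\|x_{n+1}\|\leq\|x_n\|+\varepsilon_n\re\ip{f_{n+1}}{f_n}+4^{-n}\varepsilon_n .$$
By \eqref{eq lower}, $\|f_{n+1}-f_n\|\leq C2^{-n}$, so $(f_n)$ converges to an atom $f$. The limit $x$ of $(x_n)$ satisfies $\|x-x_1\|\leq\varepsilon$ and $x(f)=\|x\|$.
\end{proof}

We can now show that every direction in $Z_1(f)$ is tangent to $M$. The description of the faces of $B_U$ is essential here.

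\begin{proposition}\label{p tangent} Let $f\in M$ and $\eta\in Z_1(f)$.
\begin{enumerate}[$(a)$]
\item $\|\eta\|\leq C\|\pi(\eta)\|$ and $\|\eta\|^2\leq C\ip\eta\eta$. In particular, $Z_1(f)$ is a Hilbert space under $\ip\cdot\cdot$, with an equivalent norm.
\item There are atoms $g_t$ with $g_t=f+t\eta+o(t)$ as $t\to0^+$.
\end{enumerate}
\end{proposition}

\begin{proof} Fix $y\in U_1(f)$ with $\|y\|=1$. For small $t>0$, Lemma \ref{l dense} provides $x_t\in U$ and $g_t\in M$ such that
$$\|x_t-v_f-ty\|\leq t^3,\qquad x_t(g_t)=\|x_t\|=:\lambda_t .$$
Since $y(f)=0$, we have
$$1-t^3\leq\lambda_t\leq\re\ip{g_t}{f}+t\|g_t-f\|+t^3 .$$
By \eqref{eq lower}, the elements $\zeta_t=(g_t-f)/t$ satisfy $\|\zeta_t\|\leq101$ for small $t$. It follows that $\lambda_t=1+O(t^2)$ and $\ip{g_t}{f}=1+O(t^2)$. Together with \eqref{eq upper}, this gives
\begin{equation}\label{eq almost P1} \zeta_t-P_1(f)\zeta_t=O(t).\end{equation}

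By Lemma \ref{l faces}$(b)$, we can write $x_t=\lambda_tv_{g_t}+tz_t$ with $z_t\in U_0(g_t)$. Then
$$z_t=y-\pi(\zeta_t)+O(t),$$
so $\|z_t\|\leq K$ for some constant $K>0$. By \eqref{eq upper},
\begin{equation}\label{eq normal} |z_t(k)|\leq K(1-|\ip k{g_t}|)\qquad(k\in M).\end{equation}
Let $z$ be a weak$^*$ cluster point of $(z_t)$ as $t\to0$. Then $|z(k)|\leq K(1-|\ip kf|)$ for all $k\in M$. Thus $v_f+z/K$ has norm one and takes the value $1$ at $f$. A second application of Lemma \ref{l faces}$(b)$ shows that $z\in U_0(f)$. Hence $z_t\to0$ pointwise on $Z_1(f)$, that is,
\begin{equation}\label{eq weak} \ip\xi{\zeta_t}\to y(\xi)\qquad(\xi\in Z_1(f)).\end{equation}
As $P_1(f)$ is contractive, we deduce that $\liminf\|\zeta_t\|\geq\|y\|=1$. We also deduce that $|y(\eta)|\leq101\|\pi(\eta)\|$. Since $y$ is arbitrary, this proves the first inequality in $(a)$.

For the remaining statements we may assume that $\|\pi(\eta)\|=1$, and we take $y=\pi(\eta)$. By \eqref{eq normal} and \eqref{eq upper}, $z_t(\zeta_t)=-z_t(f)/t=O(t)$. In other words, $\ip{\zeta_t}\eta-\ip{\zeta_t}{\zeta_t}\to0$. By \eqref{eq weak}, both $\ip\eta{\zeta_t}$ and $\ip{\zeta_t}{\zeta_t}$ tend to $\ip\eta\eta$. On the other hand, \eqref{eq lower} says that $\ip{\zeta_t}{\zeta_t}\geq\|\zeta_t\|^2/50$. Therefore $\ip\eta\eta\geq1/50$, which completes the proof of $(a)$.

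Finally, $\ip{\zeta_t-\eta}{\zeta_t-\eta}\to0$. By \eqref{eq almost P1} and $(a)$, applied to $P_1(f)\zeta_t-\eta$, we conclude that $\zeta_t\to\eta$ in norm.
\end{proof}

For the atoms $g_t$ in part $(b)$, the estimate \eqref{eq upper} gives $P_1(g_t)f=f-g_t+o(t)$. Hence
\begin{equation}\label{eq Rt} R_t:=S_{g_t}S_f\quad\hbox{satisfies}\quad R_tf=f+2t\eta+o(t).\end{equation}

\begin{corollary}\label{c Lipschitz} The following statements hold:
\begin{enumerate}[$(a)$]
\item The mapping $\pi$ is injective.
\item $\dist(f+\eta,M)\leq\|\eta\|^2$ for all $f\in M$ and $\eta\in Z_1(f)$.
\item $\|S_f-S_g\|\leq C\|f-g\|$ for all $f,g\in M$.
\end{enumerate}
\end{corollary}

\begin{proof} $(a)$ Suppose that $\pi(k)=0$, and let $f\in M$. Then $v_f(k)=0$ and $\pi(P_1(f)k)=0$. By Proposition \ref{p tangent}$(a)$, $k\in Z_0(f)$. Now apply Lemma \ref{l no orthogonal}.\smallskip

$(b)$ Apply \eqref{eq Taylor} to $R_t$ with $n=\lfloor1/(2t)\rfloor$, and let $t\to0$.\smallskip

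$(c)$ Put $\theta=\|f-g\|$, which we may assume positive, and write $E_f=I-P_1(f)$. Let $\eta\in Z_1(g)$ have norm one. By $(b)$ there is $k\in M$ with $\|k-g-\theta\eta\|\leq2\theta^2$, and then $\|k-f\|\leq6\theta$. By \eqref{eq upper}, both $P_0(f)k$ and $P_0(f)g$ have norm at most $C\theta^2$. Hence $\|P_0(f)\eta\|\leq C\theta$. Moreover $|\ip\eta f|=|\ip\eta{f-g}|\leq\theta$. This proves that $\|E_fP_1(g)\|\leq C\theta$, and by symmetry $\|E_gP_1(f)\|\leq C\theta$.

By Proposition \ref{p tangent}$(a)$ and self-adjointness,
$$\|P_1(f)E_gh\|\leq C\sup_{k\in B_Z}|\ip{E_gP_1(f)k}{h}|\leq C\theta\|h\|\qquad(h\in Z).$$
It remains to observe that $S_f-S_g=2(E_fP_1(g)-P_1(f)E_g)$.
\end{proof}

Let $\gg$ be the set of bounded operators $X$ on $Z$ such that $e^{sX}$ is an isometry for every real $s$. It is a real Lie algebra. An operator $X$ belongs to $\gg$ if and only if $\re x(Xh)=0$ whenever $x(h)=\|x\|=\|h\|=1$ (see \cite{BD71}). We put $\ga=\gg+i\gg$.

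Each $X\in\gg$ is skew-adjoint with respect to our form, so each $D\in\ga$ has an adjoint $D^\dagger\in\ga$. For $X\in\gg$ and $k\in M$, the estimate \eqref{eq upper} gives $P_0(k)e^{sX}k=O(s^2)$. Therefore
\begin{equation}\label{eq a tangent} P_0(k)Dk=0\qquad(D\in\ga,\ k\in M).\end{equation}
The cone $\widehat M=\CC M$ is closed. By \eqref{eq a tangent} and Corollary \ref{c Lipschitz}$(b)$, we have $\dist(h+sDh,\widehat M)=O(s^2)$ for $h\in\widehat M$ and $D\in\ga$. The invariance theorem now yields
\begin{equation}\label{eq cone} e^D\widehat M\subseteq\widehat M\qquad(D\in\ga).\end{equation}

\begin{proposition}\label{p transvection} For $f\in M$ and $\eta\in Z_1(f)$ there is a unique $X_\eta\in\gg$ such that $X_\eta f=\eta$ and $S_fX_\eta=-X_\eta S_f$. The mapping $\eta\mapsto X_\eta$ is real linear, and $\|X_\eta\|\leq C\|\eta\|$.
\end{proposition}

\begin{proof} With $R_t$ as in \eqref{eq Rt}, put $Y_t=(R_t-I)/(2t)$. By Corollary \ref{c Lipschitz}$(c)$, $\limsup\|Y_t\|\leq C\|\eta\|$. For $k\in M$, the estimate \eqref{eq upper} shows that $P_0(k)Y_tk\to0$. The space $\CC k\oplus Z_1(k)$ is reflexive, so $Y_tk$ converges weakly along a fixed ultrafilter on which $t\to0^+$. By (A), $Y_t$ converges along this ultrafilter, in the weak operator topology, to an operator $X$ with $\|X\|\leq C\|\eta\|$. By \eqref{eq Rt}, $Xf=\eta$.

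Since $S_fR_tS_f=R_t^{-1}$, we have $S_fY_tS_f=-Y_t+O(t)$, and so $S_fXS_f=-X$. If $x(h)=\|x\|=\|h\|=1$, then $\re x(Y_th)\leq0$, and hence $\re x(Xh)\leq0$. The same inequality holds for $S_fXS_f=-X$. Thus $X\in\gg$.

If $X\in\gg$ and $Xf=0$, then $X$ commutes with $S_f$ by Lemma \ref{l faces}$(d)$. This gives uniqueness, and real linearity follows.
\end{proof}

We are ready to construct the local pieces of the triple product.

\begin{proposition}\label{p local} For each $f\in M$ there is a symmetric bilinear mapping $Q_f:Z\times Z\to Z$, with $\|Q_f\|\leq C$, such that:
\begin{enumerate}[$(a)$]
\item For every $h\in Z$, the operator $Q_f(h,\cdot)$ belongs to $\ga$ and vanishes on $Z_0(f)$;
\item $Q_f(g,g)=\ip gf\,g$ for every $g\in M$.
\end{enumerate}
\end{proposition}

\begin{proof} We omit $f$ from the symbols $P_k(f)$ and $Z_k(f)$. For $\eta\in Z_1$, put
$$A_\eta=\tfrac12(X_\eta-iX_{i\eta})\in\ga,\qquad\hbox{so that}\qquad A_\eta^\dagger=-\tfrac12(X_\eta+iX_{i\eta}).$$
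The mapping $\eta\mapsto A_\eta$ is complex linear, $A_\eta f=\eta$ and $A^\dagger_\eta f=0$. Both $A_\eta$ and $A_\eta^\dagger$ anticommute with $S_f$, so they map $Z_1$ into $\CC f\oplus Z_0$ and $\CC f\oplus Z_0$ into $Z_1$.

Let $\xi\in Z_1$. Since $\ip{A_\eta\xi}f=\ip\xi{A_\eta^\dagger f}=0$, we have $A_\eta\xi\in Z_0$. By \eqref{eq a tangent}, the elements
$$A_\eta\xi-A_\xi\eta=[A_\eta,A_\xi]f\qquad\hbox{and}\qquad A_\eta^\dagger\xi=[A_\eta^\dagger,A_\xi]f$$
have no component in $Z_0$. The first one is therefore zero, and the second one lies in $\CC f$. Thus $\Pi(\eta,\xi):=A_\eta\xi$ is a symmetric bilinear mapping from $Z_1\times Z_1$ into $Z_0$. For $h\in Z_0$ we get $\ip{A_\eta h}\xi=\ip h{A_\eta^\dagger\xi}=0$ for all $\xi\in Z_1$, and hence $A_\eta h=0$. In particular,
$$e^{A_\xi}f=f+\xi+\tfrac12\Pi(\xi,\xi).$$

We next describe the cone $\widehat M$. Let $h\in\widehat M$, $\alpha=\ip hf$ and $h_1=P_1h$. Suppose that $\alpha\neq0$, and put $\xi=h_1/\alpha$. By \eqref{eq cone}, $e^{-A_\xi}h$ belongs to $\widehat M$. Its components in $\CC f$ and $Z_1$ are $\alpha f$ and $0$, so it equals $\alpha f$ by Lemma \ref{l faces}$(c)$. Therefore
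\begin{equation}\label{eq chart} h=\alpha\big(f+\xi+\tfrac12\Pi(\xi,\xi)\big).\end{equation}
Conversely, all elements of this form lie in $\widehat M$, by \eqref{eq cone}. Suppose now that $\alpha=0$ and $h_1\neq0$. The elements $h_s=\exp(sA_{h_1}^\dagger)h$ of $\widehat M$ satisfy $\ip{h_s}f=s\ip{h_1}{h_1}+O(s^2)$, which is non-zero for small $s>0$. We have shown that every element of $\widehat M$ either lies in $Z_0$ or is a limit of elements of the form \eqref{eq chart}.

It follows that $W_\lambda=P_2+\lambda P_1+\lambda^2P_0$ maps $\widehat M$ into itself for every $\lambda\in\TT$. This operator preserves the form, and $\ip hh=\|h\|^2$ on $\widehat M$, so it maps $M$ into $M$. By (A), $(W_\lambda)$ is a group of isometries. Hence $i(P_1+2P_0)\in\gg$. As $iI\in\gg$, the operator $L=P_2+\frac12P_1$ belongs to $\ga$.

For $h,k\in Z$, with $\alpha=\ip hf$, $\alpha'=\ip kf$, $h_1=P_1h$ and $k_1=P_1k$, define
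$$Q_f(h,k)=\big(\alpha L+\tfrac12A_{h_1}\big)k=\alpha\alpha'f+\tfrac12(\alpha k_1+\alpha'h_1)+\tfrac12\Pi(h_1,k_1).$$
This mapping is symmetric, it has norm at most $C$, and it satisfies $(a)$. The identity $Q_f(h,h)=\ip hf\,h$ holds on $Z_0$ and for the elements \eqref{eq chart}. By continuity it holds on $\widehat M$.
\end{proof}

It remains to glue the mappings $Q_f$.

\begin{theorem}\label{t atomic} For a complex Banach space $Z$ the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $Z$ is isometric to the predual of an atomic JBW$^*$-triple;
\item $Z$ is strongly facially symmetric and satisfies {\rm(A)} and {\rm(STP)}.
\end{enumerate}
\end{theorem}

\begin{proof} The implication $(a)\Rightarrow(b)$ is due to Friedman and Russo \cite{FR85,FR89b}. Assume $(b)$. Let $x\in U$ and $g\in M$. By Proposition \ref{p tangent}$(a)$ and the Riesz representation theorem, there is a unique $x^g\in\CC g\oplus Z_1(g)$ such that
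$$x(k)=\ip k{x^g}\qquad(k\in\CC g\oplus Z_1(g)).$$
The mapping $x\mapsto x^g$ is conjugate linear, and $\|x^g\|\leq C\|x\|$. Put
$$\gamma_g(x)=Q_g(x^g,x^g)\in Z.$$
We claim that, whenever $f\in M$, $x\in S(U)$ and $x(f)=1$,
\begin{equation}\label{eq key} \ip f{\gamma_g(x)}=\ip gf\quad(g\in M),\qquad\hbox{and}\qquad\gamma_f(x)=f.\end{equation}

By Lemma \ref{l faces}$(b)$, $x=v_f+y$ with $y\in U_0(f)$. Thus $x^f=f$, which gives the second identity. For the first one, note that $x^g=f-P_0(g)f+y^g$. By Proposition \ref{p local},
$$\gamma_g(x)=\ip fg\,f+Dy^g,\qquad\hbox{where } D=Q_g(2f+y^g,\cdot)\in\ga .$$
Since $DP_0(g)=0$ and the form is non-degenerate, the range of $D^\dagger$ lies in $\CC g\oplus Z_1(g)$. Consequently, by \eqref{eq a tangent},
$$\ip f{Dy^g}=\ip{D^\dagger f}{y^g}=y(D^\dagger f)=y(P_0(f)D^\dagger f)=0 .$$
This proves the claim.\smallskip

Suppose that $\sum_nc_ng_n=0$, where $g_n\in M$ and $\sum_n|c_n|<\infty$. The formula
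$$p(x)=\pi\Big(\sum_n\overline{c_n}\,\gamma_{g_n}(x)\Big)$$
defines a continuous $2$-homogeneous polynomial on $U$. For $x$ and $f$ as in \eqref{eq key}, we have $p(x)(f)=\sum_nc_n\ip{g_n}f=0$. By Lemma \ref{l dense}, such points $x$ are dense in $S(U)$, so $p$ is tangent. The identity principle in Lemma \ref{l fields}$(a)$ gives $p=0$. As $\pi$ is injective, $\sum_n\overline{c_n}\,\gamma_{g_n}(x)=0$ for every $x\in U$.

We can therefore use \eqref{eq series} to define a conjugate linear operator $\Gamma(x):Z\to Z$ by
$$\Gamma(x)\Big(\sum_nc_ng_n\Big)=\sum_n\overline{c_n}\,\gamma_{g_n}(x).$$
It satisfies $\|\Gamma(x)\|\leq C\|x\|^2$. For $a\in U$, put
$$q_a(x)(k)=\overline{a(\Gamma(x)k)}\qquad(x\in U,\ k\in Z).$$
Then $q_a:U\to U$ is a continuous $2$-homogeneous polynomial. For $x$ and $f$ as in \eqref{eq key} we have $\Gamma(x)f=f$, and so
$$(a-q_a(x))(f)=a(f)-\overline{a(f)}\in i\RR .$$
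Thus $a-q_a$ is a tangent polynomial with value $a$ at $0$. By Lemma \ref{l fields}$(b)$, $U$ is a JB$^*$-triple. It has the predual $Z$, and it is atomic by (A).
\end{proof}

Recall from \cite{FR93} that $Z$ is called \emph{atomic} if every symmetric face contains an extreme point of $B_Z$. If, in addition, every extreme point is exposed, then each norm attaining functional attains its norm at an atom, and (A) follows from the Bishop--Phelps theorem. Condition (A) also holds in every space with the Radon--Nikod\'ym property \cite{Ph74}. We obtain the following improvement of the classification theorem in \cite{FR93}.

\begin{corollary}\label{c FR} Let $Z$ be a complex strongly facially symmetric Banach space satisfying {\rm(STP)}. Suppose that $Z$ has the Radon--Nikod\'ym property, or that $Z$ is atomic and every extreme point of $B_Z$ is exposed. Then $Z$ is an $\ell_1$-sum of preduals of Cartan factors. $\hfill\Box$
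\end{corollary}

In finite dimensions condition (A) always holds, and we shall show that (STP) can be deduced from the compactness of the isometry group.

Let $Z$ be a finite dimensional strongly facially symmetric space. We no longer assume (STP). Let $G$ be the isometry group of $Z$, with identity component $G_0$ and Lie algebra $\gg$. We fix $G$-invariant inner products on $Z$ and $U$, both denoted by $(\cdot|\cdot)$. For $f\in M$, we put $\gp_f=\{X\in\gg: S_fX=-XS_f\}$.

\begin{proposition}\label{p orbit} For every $f\in M$ we have $\gp_ff=Z_1(f)$ and $\gg f=i\RR f\oplus Z_1(f)$.
\end{proposition}

\begin{proof} Each element of $\gg$ is the sum of an element of $\gp_f$ and an element $X\in\gg$ commuting with $S_f$. For the latter, Lemma \ref{l faces}$(c)$ and continuity show that $e^{sX}f\in\TT f$ for all $s$, so $Xf\in i\RR f$. Since $iI\in\gg$, it suffices to prove the first equality.

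Write $v=v_f$ and $V=\{v\circ X:X\in\gp_f\}$. Clearly $\gp_ff\subseteq Z_1(f)$ and $V\subseteq U_1(f)$. By Lemma \ref{l faces}$(d)$, $Xf=0$ implies $v\circ X=0$, so $\dim_\RR V\leq\dim_\RR\gp_ff$. It is therefore enough to show that $V=U_1(f)$.

Otherwise there is $y\in U_1(f)$, with $(y|y)=1$, which is orthogonal to $V$ with respect to $\re(\cdot|\cdot)$. If $X\in\gg$ commutes with $S_f$, then $v\circ X$ is fixed by $S_f^*$, and so it is also orthogonal to $y$. Hence $y$ belongs to the normal space $N$ at $v$ of the compact orbit $Gv\subseteq U$.

By the tubular neighbourhood theorem, for small $n\in N$ the point $v$ is the unique nearest point of $Gv$ to $v+n$. Thus every element of $G$ fixing $v+n$ fixes both $v$ and $n$. By the same theorem, the $G$-translates of a small relatively open subset of $v+N$ near $v$ fill an open subset of $U$.

The functionals $x\neq0$ for which $F_{x/\|x\|}$ is a singleton are the points of differentiability of the norm. They form a dense $G$-invariant set. We can therefore choose such functionals $x_j=v+n_j$ with
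$$n_j\in N\setminus\{0\},\qquad n_j\to0,\qquad n_j/(n_j|n_j)^{1/2}\to y.$$
Let $g_j$ be the atom exposed by $x_j/\|x_j\|$. Since $x_j\circ S_{g_j}=x_j$, we have $n_j\circ S_{g_j}=n_j$ for large $j$. As $F_v=\{f\}$, the atoms $g_j$ tend to $f$. Passing to a subsequence, we may assume that $S_{g_j}\to S\in G$. Then $y\circ S=y$.

For $h\in Z$, write $(h+S_{g_j}h)/2=c_jg_j+h_j$, where $h_j\diamond g_j$ and $|c_j|+\|h_j\|\leq\|h\|$. Orthogonality passes to limits, so $(h+Sh)/2\in\CC f\oplus Z_0(f)$. The functional $y$ vanishes on this subspace. Hence $y(h)=y((h+Sh)/2)=0$ for all $h$, which is a contradiction.
\end{proof}

\begin{theorem}\label{t finite} A finite dimensional complex Banach space is strongly facially symmetric if and only if its dual is a JB$^*$-triple.
\end{theorem}

\begin{proof} By Theorem \ref{t atomic}, we only have to prove that a finite dimensional strongly facially symmetric space $Z$ satisfies (STP).

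Let $f\in M$, and let $Y_f$ be the linear span of $G_0f$. By Proposition \ref{p orbit}, $Z_1(f)\subseteq Y_f$, and the $G_0$-orbit of the line $\CC f$ is a compact complex submanifold of the projective space of $Z$. This orbit is therefore a projective variety, invariant under the complexification of $G_0$. By Borel's fixed point theorem \cite[\S10]{Bo91}, it contains a point fixed by a Borel subgroup. Since $G_0$ is transitive on the orbit, $f$ itself is a highest weight vector, relative to some maximal torus $T$ of $G_0$ and some positive system.

By highest weight theory \cite[Chapter V]{Kn02}, $Y_f$ is an irreducible $G_0$-module, and the weight space of $Y_f$ containing $f$ is $\CC f$. Moreover, the highest weight lines of $Y_f$, for all choices of torus and positive system, form a single $G_0$-orbit.

Let $\chi$ be the weight of $f$. By Lemma \ref{l faces}$(d)$, $v_f\circ\tau=\chi(\tau)v_f$ for $\tau\in T$. Hence $v_f$ vanishes on all other weight spaces, and
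\begin{equation}\label{eq weight} v_f(h)=(h|f)/(f|f)\qquad(h\in Y_f).\end{equation}

Let $g$ be another atom. By irreducibility, either $Y_g=Y_f$ or $Y_g\cap Y_f=\{0\}$. In the first case $g\in G_0f$, because $\|g\|=\|f\|$ and $\TT I\subseteq G_0$. Thus $(g|g)=(f|f)$, and \eqref{eq weight} gives $v_f(g)=\overline{v_g(f)}$.

In the second case, observe that $S_f$ is the identity on the orthogonal complement of $Z_1(f)$, and hence on the $G_0$-invariant subspace $Y_f^\perp$. Each $X\in\gp_f$ anticommutes with $S_f$, so it vanishes on $Y_f^\perp$, and its range lies in $Y_f$. It follows that $Xg\in Y_f\cap Y_g=\{0\}$ and $(g|Xf)=-(Xg|f)=0$. By Proposition \ref{p orbit}, $g$ is orthogonal to $Z_1(f)$ for the inner product, that is, $P_1(f)g=0$. Lemma \ref{l faces}$(c)$ now gives $g\in Z_0(f)$, so $v_f(g)=0$. In the same way $v_g(f)=0$.
\end{proof}

Theorem \ref{t counterexample} shows that condition (A) cannot simply be dropped if the dual of $Z$ is to be a JB$^*$-triple. We do not know whether (STP) can be dropped in infinite dimensions.

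We also point out that the unit ball of $L^1/H^1_0$ has norm closed faces which are not exposed. Indeed, take $y\in H^\infty$ whose real part is smooth, non-constant, and equal to its maximum $1$ on an arc. The set $\{f\in F_1:\re y(f)=1\}$ is a non-empty closed face strictly contained in $F_1$, whereas distinct norm-exposed faces of this smooth space are disjoint. This cannot happen in the predual of a JBW$^*$-triple, where every proper non-empty norm closed face is exposed \cite{ER88}. The following questions therefore remain.

\begin{problem} Let $Z$ be a complex neutral strongly facially symmetric Banach space. Is $Z^*$ a JB$^*$-triple if $Z$ has the Radon--Nikod\'ym property? Is it a JB$^*$-triple if every proper non-empty norm closed face of $B_Z$ is norm-exposed?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS78} E.M. Alfsen, F.W. Shultz, State spaces of Jordan algebras, \emph{Acta Math.} \textbf{140} (1978), 155--190.

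\bibitem{An78} T. Ando, On the predual of $H^\infty$, \emph{Comment. Math. Special Issue} \textbf{1} (1978), 33--40.

\bibitem{AIY} Sh.A. Ayupov, B. Iochum, N.J. Yadgorov, Symmetry versus facial homogeneity for self-dual cones, \emph{Linear Algebra Appl.} \textbf{142} (1990), 83--89.

\bibitem{BD71} F.F. Bonsall, J. Duncan, \emph{Numerical ranges of operators on normed spaces and of elements of normed algebras}, Cambridge Univ. Press, 1971.

\bibitem{Bo91} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Br70} H. Brezis, On a characterization of flow-invariant sets, \emph{Comm. Pure Appl. Math.} \textbf{23} (1970), 261--263.

\bibitem{EFHP} C.M. Edwards, F.J. Fern\'andez-Polo, C.S. Hoskin, A.M. Peralta, On the facial structure of the unit ball in a JB$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{641} (2010), 123--144.

\bibitem{ER88} C.M. Edwards, G.T. R\"uttimann, On the facial structure of the unit balls in a JBW$^*$-triple and its predual, \emph{J. London Math. Soc.} \textbf{38} (1988), 317--332.

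\bibitem{Fe80} D. Ferus, Symmetric submanifolds of Euclidean space, \emph{Math. Ann.} \textbf{247} (1980), 81--93.

\bibitem{FR85} Y. Friedman, B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356} (1985), 67--89.

\bibitem{FR86a} Y. Friedman, B. Russo, A geometric spectral theorem, \emph{Quart. J. Math. Oxford} \textbf{37} (1986), 263--277.

\bibitem{FR86b} Y. Friedman, B. Russo, The Gelfand--Naimark theorem for JB$^*$-triples, \emph{Duke Math. J.} \textbf{53} (1986), 139--148.

\bibitem{F89a} \vspace{-\baselineskip}\vspace{0pt}\mbox{}\label{dummy}

\bibitem{FR89a} Y. Friedman, B. Russo, Affine structure of facially symmetric spaces, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{106} (1989), 107--124.

\bibitem{FR89b} Y. Friedman, B. Russo, Some affine geometric aspects of operator algebras, \emph{Pacific J. Math.} \textbf{137} (1989), 123--144.

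\bibitem{FR92} Y. Friedman, B. Russo, Geometry of the dual ball of the spin factor, \emph{Proc. London Math. Soc.} \textbf{65} (1992), 142--174.

\bibitem{FR93} Y. Friedman, B. Russo, Classification of atomic facially symmetric spaces, \emph{Canad. J. Math.} \textbf{45} (1993), 33--87.

\bibitem{Ga81} J.B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{Ha71} L.A. Harris, The numerical range of holomorphic functions in Banach spaces, \emph{Amer. J. Math.} \textbf{93} (1971), 1005--1019.

\bibitem{KR70} R.R. Kallman, G.-C. Rota, On the inequality $\|f'\|^2\leq4\|f\|\,\|f''\|$, in \emph{Inequalities II}, Academic Press, 1970, 187--192.

\bibitem{Ka83} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183} (1983), 503--529.

\bibitem{KU76} W. Kaup, H. Upmeier, Banach spaces with biholomorphically equivalent unit balls are isomorphic, \emph{Proc. Amer. Math. Soc.} \textbf{58} (1976), 129--133.

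\bibitem{Kn02} A.W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{KIA} K. Kudaybergenov, M. Ibragimov, A. Arziev, Isometries of unit spheres of SFS-spaces and a geometric approach to Tingley's problem, preprint, 2026, arXiv:2610.19626.

\bibitem{Li63} J. Lindenstrauss, On operators which attain their norm, \emph{Israel J. Math.} \textbf{1} (1963), 139--148.

\bibitem{Ma73} R.H. Martin, Differential equations on closed subsets of a Banach space, \emph{Trans. Amer. Math. Soc.} \textbf{179} (1973), 399--414.

\bibitem{NT76} H. Nakagawa, R. Takagi, On locally symmetric Kaehler submanifolds in a complex projective space, \emph{J. Math. Soc. Japan} \textbf{28} (1976), 638--667.

\bibitem{NR04} M. Neal, B. Russo, State spaces of JB$^*$-triples, \emph{Math. Ann.} \textbf{328} (2004), 585--624.

\bibitem{PT} A.M. Peralta, R. Tanaka, A solution to Tingley's problem for isometries between the unit spheres of compact C$^*$-algebras and JB$^*$-triples, \emph{Sci. China Math.} \textbf{62} (2019), 553--568.

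\bibitem{Ph74} R.R. Phelps, Dentability and extreme points in Banach spaces, \emph{J. Funct. Anal.} \textbf{17} (1974), 78--90.

\bibitem{Up85} H. Upmeier, \emph{Symmetric Banach manifolds and Jordan C$^*$-algebras}, North-Holland, 1985.

\end{thebibliography}

\end{document}
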